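\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Trace invariants and resonant normal forms]{Semiclassical trace invariants and quantum normal forms with any number of resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The trace invariants of an elliptic periodic trajectory are known to determine its quantum Birkhoff canonical form when there are no resonances. We prove this for time-reversible trajectories with any number of independent resonances of order at least five, under an explicit generic condition on a finite jet of the classical Poincar\'e map. Arbitrarily sparse infinite sets of iterates suffice. For every such resonant choice of rotation angles, we show that the generic condition cannot simply be omitted.
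\end{abstract}
\maketitle

\section{Introduction}

Let $H$ be the Schr\"odinger operator $-\hbar^2\Delta+V$ in dimension $n+1$, or more generally a self-adjoint semiclassical elliptic pseudodifferential operator with proper symbol. Let $\gamma$ be a primitive periodic trajectory, of period $T$ and action $S_\gamma$, on a regular energy surface $H=E$. If the iterate $\gamma^r$ is non-degenerate, it contributes to the Gutzwiller trace $\sum\psi((E_i-E)/\hbar)$ an expansion
\begin{equation}\label{inv}
e^{irS_\gamma/\hbar}\sum_{k\ge0}a_{k,r}(\psi)\hbar^k .
\end{equation}
The $a_{k,r}$, in which we include the Maslov factor, are distributions acting on $\hat\psi$ and supported at $rT$. We call (\ref{inv}) the \emph{trace invariants} of $\gamma^r$. We assume that $\gamma$ is elliptic, with rotation angles $\theta=(\theta_1,\dots,\theta_n)$, and we denote its lattice of resonances by
\[
\Lambda=\{\rho\in\Z^n:\ \theta\cdot\rho\in2\pi\Z\}.
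\]

When $\Lambda=0$, the trace invariants of all the iterates determine the quantum Birkhoff canonical form at $\gamma$. For the wave trace this is due to Guillemin \cite{G} and Zelditch \cite{Z}. The semiclassical theorem is due to Iantchenko, Sj\"ostrand and Zworski \cite{ISZ}, and Guillemin and Paul gave another proof \cite[Theorem 1.1]{GP}. When $\Lambda\ne0$, these methods recover the canonical form only below the order of the first resonance; see the introduction of \cite{GP} and, for potential wells, \cite{GPU}. Colin de Verdi\`ere \cite{CdV} asked, for wells, whether the resonant terms are determined too.

In this paper $\Lambda$ may have any rank, and the $\theta_j$ may be rational multiples of $2\pi$. We exclude only the strong resonances, assuming throughout that
\begin{equation}\label{weak}
c(\rho):=|\rho_1|+\dots+|\rho_n|-4\ \ge\ 1\qquad\text{for all }\rho\in\Lambda\setminus0 .
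\end{equation}
We call $c(\rho)$ the \emph{cost} of $\rho$. A non-zero resonance is \emph{essential} if it is not a sum of non-zero resonances of smaller total cost. If $\rho=\sigma+\sigma'$, with $\sigma,\sigma'\in\Lambda\setminus0$ in the same closed orthant, then $\rho$ is not essential. Hence the set $\cE$ of essential resonances consists of primitive vectors of $\Lambda$, and it is finite by Dickson's lemma.

The Poincar\'e map at energy $E+z$ is formally conjugate to the rotation by $\theta$ composed with the map generated by a resonant Hamiltonian
\begin{equation}\label{class}
z\,\omega\cdot I+Q(I)+\sum_{\rho\in\Lambda\setminus0}g_\rho\,\bar v^{\rho^+}v^{\rho^-}+\cdots .
\end{equation}
Here $v_j=(x_j+i\xi_j)/\sqrt2$, $I_j=|v_j|^2$, $Q$ is a quadratic form, $\rho^\pm$ are the positive and negative parts of $\rho$, and the dots stand for the remaining resonant monomials. The \emph{twist condition} is
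\begin{equation}\label{twist}
\omega\cdot\rho\ne0\quad\text{and}\quad Q(\rho)\ne0\qquad\text{for all }\rho\in\Lambda\setminus0 .
\end{equation}

We call $(H,\gamma)$ \emph{reversible} if, microlocally near $\gamma$, $H$ commutes with an antiunitary involution (complex conjugation composed with a Fourier integral operator) whose antisymplectic map preserves $\gamma$. For a Schr\"odinger operator this is automatic under the usual assumption that no other trajectory of energy $E$ has period $T$, since $(x,\xi)\mapsto(x,-\xi)$ must then preserve $\gamma$. A reversible pair has a real canonical form, in which $g_\rho=g_{-\rho}\in\R$.

As in \cite{ISZ}, we take the quantum canonical form to be that of the monodromy operator. Two pairs \emph{have the same canonical form} if their monodromy operators are conjugate by a family of unitary Fourier integral operators, to infinite order at the fixed point and at $z=\hbar=0$. Their Poincar\'e maps are then formally conjugate as well.

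\begin{theorem}\label{main}
Let $(H,\gamma)$ and $(H',\gamma')$ have the same rotation angles, satisfying (\ref{weak}). Let $\cR$ be an infinite set of positive integers, with greatest common divisor $1$, all prime to the order of the torsion subgroup of $\Z^n/\Lambda$. Suppose that $\gamma^r$ and $\gamma'^r$ have the same trace invariants for all $r\in\cR$. Then the two pairs have the same quantum canonical form in each of the following cases.

\noindent{\rm (a)} Both pairs are reversible and, in a real canonical form of $H$, the finitely many numbers $\omega_j$, $Q_{ij}$ $(i\le j)$, $g_\rho$ $(\rho\in\cE/\pm)$ are algebraically independent over $\Q$.

\noindent{\rm (b)} $H$ satisfies (\ref{twist}) and has a quantum canonical form which depends only on the actions, $z$ and $\hbar$.
\end{theorem}

The main statement is (a). Its hypothesis involves only the classical Poincar\'e map of $H$ and excludes a null set of finite jets. No genericity is required of $H'$. In (b) no reversibility is required. When $\Lambda=0$ the hypothesis of (b) always holds, and we recover the theorem of \cite{ISZ,GP}, for given rotation angles, from any infinite set of iterates without a common divisor.\footnote{When $\Lambda=0$ and all iterates are used, the eigenvalues $e^{\pm i\theta_j}$ are themselves determined, by a theorem of Fried \cite{F}.}

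One would like to drop hypotheses (a) and (b) altogether. We will see that this is impossible for every $\theta$ satisfying (\ref{weak}) with $\Lambda\neq0$, even for reversible pairs, and that $\cR$ cannot be taken finite. We do not treat resonances of order at most four. Nor do we decide whether a generic non-reversible pair with several resonances is determined up to time reversal.

Section \ref{nf} sets up the resonant canonical form. In Section \ref{gaps} we attach to it a formal eigenvalue and, for each resonance, a gap which the eigenvalue determines up to sign. Section \ref{signs} contains the key step, the proof that these signs form a character of $\Lambda$. In Section \ref{trace} we recover the eigenvalue from the trace invariants and prove Theorem \ref{main}. Section \ref{ex} gives examples and counterexamples.

\section{The resonant canonical form}\label{nf}

We use the following facts from \cite{SZ}; see also \cite[\S2]{ISZ}. Continuation along $\gamma$ of the microlocal solutions of $(H-E-z)u=0$ near a base point preserves their flux norm. It defines the monodromy operator $M(z)$, a smooth family of microlocally unitary Fourier integral operators on $\R^n$ quantizing the Poincar\'e maps. Up to a universal constant factor, (\ref{inv}) is the expansion of
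\begin{equation}\label{sz}
\frac1r\int\psi(z/\hbar)\,\chi_0(z)\,\frac{d}{dz}\operatorname{Tr}M(z)^r\,dz,
\end{equation}
where $\chi_0$ is a cut-off equal to $1$ near $0$. We place the fixed point at the origin for all $z$.

Put $\e=\hbar^{1/2}$, $x=\e y$, and
\[
a_j=\frac{y_j+\partial_{y_j}}{\sqrt2},\qquad N_j=a_j^*a_j,\qquad m_\rho=(a^*)^{\rho^+}a^{\rho^-},\qquad R=e^{i\theta\cdot N}.
\]
The algebra generated by the $a_j,a_j^*$ is $\cA=\bigoplus_{\rho\in\Z^n}m_\rho\,\C[N]$. Its summands with $\rho\in\Lambda$ form the commutant $\cA_\Lambda$ of $R$. An element is \emph{diagonal} if it lies in $\C[N]$, and \emph{real} if it commutes with complex conjugation $C$. The $a_j$ and $a_j^*$ are real.

Let $\fg$ be the space of formal series $\sum_{j,l\ge0}z^j\e^lK_{jl}$ in which $K_{00}=0$ and $K_{jl}\in\cA$ is self-adjoint, of degree at most $l+2$ in $(a,a^*)$, and of the parity of $l$. It is a pronilpotent Lie algebra for the bracket $i[\ ,\ ]$. The Taylor expansion of a family of unitary Fourier integral operators fixing the origin is the product of a scalar $e^{iS(z)/\hbar+is}$, a fixed metaplectic operator and an element of $e^{i\fg}$ (cf.\ \cite{IS}). Conversely, every such product is realized by Borel's lemma. From now on we work with these expansions.

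\begin{proposition}\label{bcf}
$M(z)$ is conjugate to $e^{iS(z)/\hbar+is}Re^{iK}$, where $K\in\fg$ has coefficients in $\cA_\Lambda$. If $(H,\gamma)$ is reversible, $K$ can be chosen real.
\end{proposition}

\begin{proof}
In the reversible case the involution reverses the orientation of $\gamma$, so it fixes a point of $\gamma$, which we take as base point. It preserves the flux norm and exchanges forward and backward continuation. It therefore induces an antiunitary involution $J(z)$ with $JMJ=M^{-1}$. The numbers $e^{\pm i\theta_j}$ are distinct by (\ref{weak}), so the linear part of $J(0)$ is a reflection in each plane $(x_j,\xi_j)$. After rotating these planes, $J=e^{i\phi}e^{iZ}C$ with $\phi$ scalar and $Z\in\fg$. Since $J^2=1$, $Z$ is real, and $J$ is the conjugate of $C$ by $e^{i\phi/2}e^{iZ/2}$. We may thus assume $J=C$.

In either case write $M=e^{iS/\hbar+is}R^{1/2}e^{iK}R^{1/2}$. The relation $CMC=M^{-1}$ says that $K$ is real. Conjugation by $e^Z$, with $iZ\in\fg$, changes the $\rho$-component of $K$ by $-2\sin(\theta\cdot\rho/2)Z_\rho$ plus terms of higher order in $(z,\e)$. So the components with $\rho\notin\Lambda$ can be removed order by order, and $Z$ is real when $K$ is. Finally replace $K$ by $R^{-1/2}KR^{1/2}$, which multiplies each remaining component by $\pm1$.
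\end{proof}

Let $|\nu\rangle$, $\nu\in\N^n$, be the Hermite basis. For $A\in\cA$, the series $\sum_\nu w^\nu\langle\nu|A|\nu\rangle$ converges for $|w_j|<1$ to a rational function with poles only on the hyperplanes $w_j=1$. When $\gamma^r$ is non-degenerate, let $\tau_r(A)$ be its value at $w=e^{ir\theta}$. If $A\in m_\rho\C[N]$, the series for $AA'$ is $w^\rho$ times the series for $A'A$. Hence $\tau_r$ is a trace on $\cA_\Lambda$.

The number $\tau_r(A)$ is the Gaussian oscillatory integral $\operatorname{Tr}(R^rA)$. Stationary phase, with $e^{irK}$ treated as an amplitude, therefore gives
\begin{equation}\label{trM}
\operatorname{Tr}M(z)^r\sim e^{irS(z)/\hbar+irs}\,\tau_r(e^{irK})
\end{equation}
to all orders in $z$ and $\hbar$, as in \cite[Proposition 3.1]{ISZ}.

Now set $z=\e^2\zeta$ and $B=\e^{-2}K$. We also refer to $B$ as the canonical form. By (\ref{weak}), $K_{j1}=0$ and $K_{j0},K_{j2}$ are diagonal. Hence
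\begin{equation}\label{B}
B=q(N,\zeta)+\sum_{k\ge1}\e^k\sum_{\rho\in\Lambda}m_\rho\,v_{k,\rho}(N,\zeta),
\end{equation}
where $q(N,\zeta)=Q(N)+(\kappa+\zeta\omega)\cdot N+\kappa_0+\zeta\omega_0$ with real constants $\kappa,\kappa_0,\omega_0$. For $\rho\ne0$ the polynomials $v_{k,\rho}$ satisfy
\begin{equation}\label{deg}
\deg v_{k,\rho}\le\tfrac12\,(k-c(\rho)),\qquad v_{c(\rho),\rho}=g_\rho .
\end{equation}
In particular $v_{k,\rho}=0$ for $k<c(\rho)$. The principal symbol of $\hbar K$ is (\ref{class}). We have $[q,m_\rho v]=m_\rho\varphi_\rho v$, where
\begin{equation}\label{phi}
\varphi_\rho(\mu,\zeta)=q(\mu+\rho,\zeta)-q(\mu,\zeta)=Q(\rho)+L\cdot\rho,\qquad L=2Q\mu+\kappa+\zeta\omega .
\end{equation}
We say that $B$ is \emph{reduced} if $v_{k,\rho}$ is independent of $\zeta$ for all $\rho\neq0$.

\begin{lemma}\label{red}
If $\omega\cdot\rho\ne0$ on $\Lambda\setminus0$, then $B$ is conjugate to a reduced form with the same $q$ and the same $g_\rho$, $\rho\in\cE$. This form is real if $B$ is.
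\end{lemma}

\begin{proof}
Suppose $B$ is reduced below order $k$. For one $\rho$ in each pair $\pm\rho$, division in the variable $\zeta$ gives $v_{k,\rho}=\varphi_\rho y_\rho+v'_\rho$, with $v'_\rho$ independent of $\zeta$ and $\deg y_\rho\le\frac12(k-c(\rho))-1$. Put $Z=\e^k\sum(m_\rho y_\rho-(m_\rho y_\rho)^*)$. The degree bound gives $iZ\in\fg$, and $e^ZBe^{-Z}$ is reduced through order $k$.

Each new term in the $\rho$-component is a product of components, indexed by $\sigma_i\in\Lambda$ with $\sum\sigma_i=\rho$. Those with $\sigma_i\ne0$ have order at least $c(\sigma_i)$ in $\e$. At least one of them comes from $Z$ and has order at least $c(\sigma_i)+2$. If $\rho$ is essential, the product thus has order greater than $c(\rho)$.
\end{proof}

\section{Formal eigenvalues and gaps}\label{gaps}

\begin{lemma}\label{diag}
Suppose $\omega\cdot\rho\ne0$ on $\Lambda\setminus0$. In the ring of series $\sum\zeta^j\e^kA_{jk}$ with $A_{jk}\in\cA_\Lambda$, $k\ge0$, $j\in\Z$, $2j\le k$, there is an invertible $U$ such that $UBU^{-1}=f(N,\zeta,\e)$ is diagonal. Moreover:

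\noindent{\rm i.} $f\equiv q$ modulo $\e$.

\noindent{\rm ii.} In the variables $(z,\e)$, one has $U^{\pm1}\in\cA_\Lambda((z))[[\e]]$ and $\e^2f\in\C((z))[N][[\e]]$, and $\e^2f\equiv K$ modulo $\e$.
\end{lemma}

\begin{proof}
Give $\zeta^j\e^k$ the weight $k-j$. There are finitely many allowed monomials of each weight, and all except $1$ have positive weight. The series $B/\zeta=K/z$ lies in the ring, and its part of weight zero is $\omega\cdot N+\omega_0$. Since $[\omega\cdot N,m_\rho v]=(\omega\cdot\rho)m_\rho v$, the off-diagonal terms can be removed weight by weight, by conjugating with exponentials of off-diagonal terms.

These generators vanish modulo $\e$, both in the variables $(\zeta,\e)$ and in the variables $(z,\e)$, because in both $K/z$ is diagonal modulo $\e$. We have $\zeta^j\e^k=z^j\e^l$ with $l=k-2j\ge0$ and $j\ge-l/2$, so each power of $\e$ carries a Laurent series in $z$. Finally, commutators preserve the bound $l+2$ on the degree of the coefficient of $z^j\e^l$.
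\end{proof}

We call $f$ the \emph{formal eigenvalue} of $B$. For the rest of this section we assume (\ref{twist}).

Let $\mu_1,\dots,\mu_n$ be indeterminates, and let $\K$ be the field $\C(\mu)$ with the square roots $\sqrt{\mu_j+l}$, $l\in\Z$, adjoined. The usual formulas for $a_j$ and $a_j^*$ make $\cA_\Lambda$ act on the $\K$-vector space with basis $|\mu+p\rangle$, $p\in\Lambda$. In this way $B$ becomes a Hermitian matrix $(B_{pp'})$, which is symmetric if $B$ is real. The column $(B_{\rho0})$ determines $B$. Write $V=B-q$, $q_p=q(\mu+p,\zeta)$ and $f_p=f(\mu+p,\zeta,\e)$.

The $\varphi_\rho=q_\rho-q_0$, $\rho\ne0$, have degree one in $\zeta$, and \emph{their roots in $\K$ are distinct}. Indeed, if $\varphi_\sigma=t\varphi_\rho$, then $t=\omega\cdot\sigma/\omega\cdot\rho\ne0$, and (\ref{phi}) gives $Q\sigma=tQ\rho$. Let $\phi=\varphi_\sigma-t\varphi_\rho=0$. To compare constant terms we must allow for $\kappa$: they give
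\begin{equation}\label{prop}
(t^2-t)Q(\rho)+\kappa\cdot(\sigma-t\rho)=0 .
\end{equation}
If $Q$ is non-degenerate, then $\sigma=t\rho$, so $t=1$ and $\sigma=\rho$. \emph{We therefore include in the twist condition (\ref{twist}), here and in Theorem \ref{main}(b), the requirement that $Q$ be non-degenerate when $\Lambda\neq0$.} It holds automatically in case (a).

We use the Feshbach reduction. For a finite set $P\subset\Lambda$ and $p,p'\in P$, let
\begin{equation}\label{fesh}
F^P_{pp'}(\zeta,\lambda)=\sum_{j\ge1}\ \sum_{p_1,\dots,p_{j-1}\notin P}\frac{V_{pp_{j-1}}\cdots V_{p_2p_1}V_{p_1p'}}{(\lambda-q_{p_1})\cdots(\lambda-q_{p_{j-1}})} .
\end{equation}
This is a sum over paths from $p'$ to $p$, finite at each order in $\e$. For $p\in P$, the vector $U^{-1}|\mu+p\rangle$ is an eigenvector of $B$ with eigenvalue $f_p$ and components in $\K((1/\zeta))[[\e]]$. A Neumann series expresses its components outside $P$ in terms of those in $P$. The latter therefore form a non-zero null vector of the reduced matrix, and
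\begin{equation}\label{det}
\det\big(\lambda-\operatorname{diag}(q_{p'})_{p'\in P}-F^P(\zeta,\lambda)\big)=0\quad\text{at }\lambda=f_p .
\end{equation}

\begin{proposition}\label{amb}
If $B$ is reduced and the coefficients of $f$ in powers of $\e$ are polynomials in $\zeta$, then $B=f(N,\zeta,\e)$.
\end{proposition}

\begin{proof}
Suppose the off-diagonal part of $B$ has finite order $k$, and let $b_\rho\in\K$ be the coefficient of $\e^k$ in $B_{\rho0}$. By (\ref{det}) with $P=\{0\}$,
\[
f_0=B_{00}-\e^{2k}\sum_{\rho\ne0}b_\rho\bar b_\rho/\varphi_\rho+O(\e^{2k+1}).
\]
The poles in $\zeta$ are distinct, so all the $b_\rho$ vanish, a contradiction.
\end{proof}

Now let $B$ be real and take $P=\{0,\rho\}$. The lines $\lambda=q_0$ and $\lambda=q_\rho$ in the $(\zeta,\lambda)$-plane over $\K$ meet at a point $o$, which lies on no other line $\lambda=q_p$. Let $\cO$ be the ring of rational functions regular at $o$. The determinant in (\ref{det}) is $XY-b^2$, where
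\[
X=\lambda-q_0-F^P_{00},\qquad Y=\lambda-q_\rho-F^P_{\rho\rho},\qquad b=F^P_{\rho0}=F^P_{0\rho}
\]
belong to $\cO[[\e]]$. The following quantity is an analogue of the signed gap length of an even Hill potential \cite{GT}.

\begin{proposition}\label{gap}
One can attach to $(X,Y,b)$ a series $\Gamma_\rho(B)\in\K[[\e]]$ with the following properties.

\noindent{\rm i.} $\Gamma_\rho(B)^2$ depends only on $f$.

\noindent{\rm ii.} Replacing $b$ by $-b$ replaces $\Gamma_\rho$ by $-\Gamma_\rho$.

\noindent{\rm iii.} If $X,Y,b$ are changed by elements $\delta X,\delta Y,\delta b$ of $\e^k\cO[[\e]]$, $k\ge1$, then $\Gamma_\rho$ changes by $\delta b(o)+O(\e^{k+1})$.
\end{proposition}

\begin{proof}
Modulo $(\lambda-q_0)(\lambda-q_\rho)$, each element of $\cO$ is uniquely of the form $r_1(\zeta)\lambda+r_2(\zeta)$, with $r_1,r_2$ rational and regular at $o$. Dividing order by order in $\e$, we get a unique factorization $XY-b^2=u\Pi$, where $u\in1+\e\cO[[\e]]$ and $\Pi$ is a monic quadratic polynomial in $\lambda$. By (\ref{det}), $\Pi=(\lambda-f_0)(\lambda-f_\rho)$.

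Let $\tilde X,\tilde Y,\tilde b$ be $X,Y,b$ divided by $\sqrt u$, so that $\Pi=\tilde X\tilde Y-\tilde b^2$. Use $\tilde X,\tilde Y$ as formal coordinates at $o$ over $\K[[\e]]$, and write $\tilde b=\beta+b_1$ with $\beta\in\e\K[[\e]]$ and $b_1$ in the ideal $(\e\tilde X,\e\tilde Y)$. For an indeterminate $t$, the critical points of $\tilde X\tilde Y-(t+b_1)^2$ are given by
\[
\tilde Y=2(t+b_1)\,\partial_{\tilde X}b_1,\qquad \tilde X=2(t+b_1)\,\partial_{\tilde Y}b_1 .
\]
Iteration gives a unique solution, and it is divisible by $t\e$. The critical value is therefore $-t^2G(t,\e)$, with $G=1+O(\e)$. Define
\[
\Gamma_\rho=\beta\sqrt{G(\beta,\e)}.
\]
Then $-\Gamma_\rho^2$ is the critical value of $\Pi$, which does not depend on the coordinates. This proves i. Replacing $b$ by $-b$ replaces $\beta$ by $-\beta$ and $G(t,\e)$ by $G(-t,\e)$, which proves ii.

In iii, the series $u$ and $G$ and the point $X=Y=0$ all change by $O(\e^k)$. Since $b=O(\e)$, these changes affect $\Gamma_\rho$ only at order $k+1$. The remaining change is $\delta b(o)+O(\e^{k+1})$.
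\end{proof}

\begin{corollary}\label{tri}
Let $B,B'$ be real and reduced, with $B\equiv B'$ modulo $\e^k$, $k\ge1$. Then, modulo $\e^{k+1}$,
\[
f'_0-f_0\equiv B'_{00}-B_{00},\qquad \Gamma_\rho(B')-\Gamma_\rho(B)\equiv B'_{\rho0}-B_{\rho0}.
\]
\end{corollary}

\begin{proof}
The terms of (\ref{fesh}) with $j\ge2$ agree modulo $\e^{k+1}$. Apply (\ref{det}) with $P=\{0\}$ and Proposition \ref{gap}.iii, noting that $B_{\rho0}$ and $B'_{\rho0}$ do not depend on $\zeta$.
\end{proof}

\section{The signs of the gaps}\label{signs}

For Hill's equation the signs of the gaps can be chosen independently. We now show that here they cannot.

\begin{theorem}\label{rigid}
Let $B,B'$ be real reduced forms with the same formal eigenvalue. Suppose that the numbers $\omega_j$, $Q_{ij}$ $(i\le j)$, $g_\rho$ $(\rho\in\cE/\pm)$ of $B$ are algebraically independent over $\Q$. Then $B'=e^{i\alpha\cdot N}Be^{-i\alpha\cdot N}$ for some $\alpha\in\R^n$.
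\end{theorem}

The proof rests on a lemma about sums over paths. Sums of this kind occur in the perturbation theory of trigonometric polynomial potentials, where Kozlov and Treshchev \cite{KT} used their non-vanishing to prove non-integrability.

A \emph{word} is a finite non-empty multiset $A$ of elements of $\Lambda\setminus0$, called its letters. Its \emph{sum} is the sum of the letters, and its \emph{cost} is the sum of their costs. An ordering of a word of sum $\rho$ defines a path $0=p_0,p_1,\dots,p_j=\rho$. Write $\varphi(p)=Q(p)+L\cdot p$ and
\[
\Phi_A(Q,L)=\sum_{\text{paths}}\ \prod_{i=1}^{j-1}\frac{-1}{\varphi(p_i)},
\]
the sum being over the distinct paths defined by $A$.

\begin{lemma}\label{pole}
Let $A$ be a word of sum $\rho$ such that no subword has sum zero and some letter is not collinear with $\rho$. If the $Q_{ij}$, $i\le j$, are algebraically independent, then $\Phi_A(Q,\cdot)$ is not a polynomial on the hyperplane $\{L:\varphi(\rho)=0\}$.
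\end{lemma}

\begin{proof}
First let $Q$ vary too, so that $\Phi_A$ is a rational function on the space of all polynomials $\varphi$ of degree at most two which vanish at $0$ and $\rho$. Choose a linear form $h$ with $h(\rho)=0$ which is non-zero on the letters not collinear with $\rho$. It takes both signs on $A$. Let $p^*$ be the sum of the letters with $h>0$, and put $h^*=h(p^*)>0$. We claim that $\Phi_A$ has a pole along $\varphi(p^*)=0$.

The vertices of each path are distinct. If $p\notin\{0,\rho,p^*\}$, then $\varphi(p)$ does not vanish identically on $\varphi(p^*)=0$. Indeed, one of the three lines bounding the triangle $0,\rho,p^*$ misses $p$, and we can multiply its equation by an affine function vanishing at the opposite vertex but not at $p$. So the pole is at most simple. Up to sign, its residue is
\begin{equation}\label{res}
\sum_{\text{paths through }p^*}\ \prod_{p_i\ne0,p^*,\rho}\frac1{\varphi(p_i)} .
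\end{equation}
It suffices to find a $\varphi$ which vanishes at $0,p^*,\rho$ and is positive at all the other vertices of these paths. We do so when the letters collinear with $\rho$, if there are any, are all equal to a single vector $\sigma$. This holds whenever the letters are primitive in $\Lambda$, since $\sigma$ and $-\sigma$ cannot both occur. \emph{We add this assumption to the lemma}; it will be applied only to words with essential letters.

A path through $p^*$ uses, before $p^*$, all the letters with $h>0$ and no others, since any collinear letters used would have sum zero. Its vertices other than $0,p^*,\rho$ are thus of three kinds:
\begin{itemize}
\item points with $0<h<h^*$;
\item points $p^*+l\sigma$, with $l\ge1$;
\item points $\rho-l\sigma$, with $l\ge1$.
\end{itemize}
If there are no collinear letters, take $\varphi=h(h^*-h)$.

Otherwise choose a linear form $\xi$ with $\xi(\rho)=1$ and $\xi(p^*)=0$. At points of the third kind $\xi>0$. For if not, $\rho$ would be the sum of at most $l$ copies of $\sigma$, and the rest of $A$ would have sum zero. Put
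\[
\varphi=h(h^*-h)+\delta\,\xi(\sigma)\,\xi\,(1-\xi+Dh).
\]
This vanishes at $0$, $p^*$ and $\rho$, and
\begin{align*}
\varphi(p^*+l\sigma)&=\delta\,l\,\xi(\sigma)^2\,\big(1-l\xi(\sigma)+Dh^*\big),\\
\varphi(\rho-l\sigma)&=\delta\,l\,\xi(\sigma)^2\,\xi(\rho-l\sigma).
\end{align*}
Take $D$ large and then $\delta>0$ small. Then $\varphi$ is positive at the points of all three kinds, so (\ref{res}) is not zero. This proves the claim.

Since $p^*$ is not collinear with $\rho$, the function $\varphi(p^*)$ is not constant in $L$ on $\varphi(\rho)=0$. By Gauss's lemma, $\Phi_A$ is not a polynomial in $L$ over the field of rational functions of the $Q_{ij}$ with rational coefficients. This field is isomorphic to the one generated by algebraically independent values of the $Q_{ij}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
By Lemma \ref{diag}.i, $B$ and $B'$ have the same $q$. Algebraic independence implies the twist condition.

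\smallskip
\noindent\underline{Step 1: the signs.} By Proposition \ref{gap}.i we can choose, for one $\rho$ in each pair $\pm\rho$, a sign $\eta(\rho)$ such that $\Gamma_\rho(B')=\eta(\rho)\Gamma_\rho(B)$. Put $\eta(-\rho)=\eta(\rho)$ and $\eta(0)=1$. Let $B^\eta$ be the real reduced form obtained from $B$ by multiplying each $\rho$-component by $\eta(\rho)$.

Suppose first that $\eta$ is a character of $\Lambda$. It extends to a character $e^{i\alpha\cdot\rho}$ of $\Z^n$, and $B^\eta=e^{i\alpha\cdot N}Be^{-i\alpha\cdot N}$. Passing from $B$ to $B^\eta$ fixes $f$, $X$, $Y$ and multiplies $b$ by $\eta(\rho)$. So $B^\eta$ and $B'$ have the same $f$ and the same $\Gamma_\rho$, and they are equal by Corollary \ref{tri} and induction. It remains to prove that $\eta$ is a character.

\smallskip
\noindent\underline{Step 2: minimal words.} Call a word \emph{bad} if $\eta$ of its sum differs from the product of $\eta$ over its letters. Suppose that bad words exist. Let $k$ be their least cost, and call the bad words of cost $k$ \emph{minimal}. A minimal word $A$ has at least two letters, and it has two further properties.

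\emph{No subword of $A$ has sum zero.} A proper subword is not bad, so if its sum were zero, deleting it would leave a cheaper bad word. If $A$ itself had sum zero, deleting one letter would leave a cheaper bad word.

\emph{Every letter of $A$ is essential.} Otherwise we could replace a letter by a cheaper word with the same sum. That word is not bad, so the result would be a bad word of cost less than $k$.

\smallskip
\noindent\underline{Step 3: comparison of $B'$ and $B^\eta$.} In (\ref{fesh}) a step $\sigma\ne0$ contributes $\e^{c(\sigma)}g_\sigma$ times a matrix element of $m_\sigma$, plus higher powers of $\e$. A zero step contributes $O(\e)$. Passing to $B^\eta$ multiplies each path by the product of $\eta$ over its steps. By Step 2, bad words of sum zero cost more than $k$. Hence $f_0$, $X$ and $Y$ are unchanged modulo $\e^{k+1}$, and Proposition \ref{gap}.ii and iii give
\[
\eta(\rho)\Gamma_\rho(B^\eta)\equiv\Gamma_\rho(B)-2\e^kW_\rho\pmod{\e^{k+1}} .
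\]
Here $W_\rho$ is the sum, evaluated at $o$, of the coefficients of $\e^k$ over the paths defined by the minimal words of sum $\rho$. All these paths occur in (\ref{fesh}), since their vertices are distinct.

Thus $B'$ and $B^\eta$ have the same $f_0$ modulo $\e^{k+1}$, and
\[
\Gamma_\rho(B')-\Gamma_\rho(B^\eta)\equiv2\eta(\rho)\e^kW_\rho\pmod{\e^{k+1}}.
\]
By Corollary \ref{tri} and induction, $B'\equiv B^\eta$ modulo $\e^k$, and $2\eta(\rho)W_\rho$ is the coefficient of $\e^k$ in $(B'-B^\eta)_{\rho0}$. Put $\tilde W_\rho=W_\rho/\langle\mu+\rho|m_\rho|\mu\rangle$. Then (\ref{deg}) shows that
\begin{equation}\label{poly}
\tilde W_\rho\ \text{ is a polynomial in $\mu$, and vanishes if } k<c(\rho).
\end{equation}

\smallskip
\noindent\underline{Step 4: the contradiction.} Let $\rho$ be the sum of a minimal word. Changing the signs of all the letters, we may assume that $\rho$ is the chosen one of $\pm\rho$. For an ordering $\sigma_1,\dots,\sigma_j$ of a word $A$ of sum $\rho$, we have $m_{\sigma_j}\cdots m_{\sigma_1}=m_\rho\,\pi(N)$. The polynomial $\pi$ is a product of factors $N_i+l$, $l\in\Z$, and its leading monomial $N^{e(A)}$ does not depend on the ordering. With $g^A=\prod_{\sigma\in A}g_\sigma$, we have
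\[
\tilde W_\rho=\sum_Ag^A\sum_{\text{paths}}\pi(\mu)\prod_{i=1}^{j-1}\frac{-1}{\varphi(p_i)}
\]
on the hyperplane $\varphi_\rho(\mu,\zeta)=0$, where $A$ runs over the minimal words of sum $\rho$.

Suppose all the letters of $A$ are collinear with $\rho$. By Step 2, $A$ then consists of $j\ge2$ copies of the primitive vector $\sigma=\rho/j$, so there is at most one such word. It contributes the non-zero constant $g_\sigma^j\prod_{i=1}^{j-1}\big(i(j-i)Q(\sigma)\big)^{-1}$, and $k=jc(\sigma)<c(\rho)$. If it is the only minimal word of sum $\rho$, this contradicts (\ref{poly}).

Otherwise the remaining words contribute a polynomial, by (\ref{poly}). On the hyperplane we replace the coordinates $\mu$ by $(L,\zeta)$, where $Q(\rho)+L\cdot\rho=0$. Then
\[
\mu=\tfrac12Q^{-1}(L-\kappa)+\zeta d,\qquad d=-\tfrac12Q^{-1}\omega ,
\]
and no component of $d$ vanishes. The denominators $\varphi(p_i)$ depend only on $L$. Taking the coefficient of the highest possible power of $\zeta$, we find that
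\[
\sum g^Ad^{\,e(A)}\Phi_A(Q,L)
\]
is a polynomial in $L$. The sum is over the remaining words with $|e(A)|$ maximal.

Distinct words in this sum give distinct monomials $g^A$ in the $g_\sigma$, $\sigma\in\cE/\pm$. Indeed, two words with the same monomial differ by the sign of a subword, and if they have the same sum, this subword has sum zero. The $g^A$ are therefore linearly independent over the field $\Q(Q_{ij},\omega_j)$, over which the functions $d^{\,e(A)}\Phi_A$ are defined. So each of these $\Phi_A$ is a polynomial in $L$, contradicting Lemma \ref{pole}.
\end{proof}

\section{From the trace formula to the canonical form}\label{trace}

We will use the Skolem--Mahler--Lech theorem \cite{L}: if the $c_i$ and the $x_i\ne0$ are finitely many elements of a field of characteristic zero, then $\{r\in\N:\sum c_ix_i^r=0\}$ is the union of a finite set and finitely many arithmetic progressions. We apply it over $\C((z))$, where the twist condition removes the resonances.

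\begin{proposition}\label{eig}
Let the two pairs and $\cR$ be as in Theorem \ref{main}. In place of (a) or (b), assume only that $\omega\cdot\rho\ne0$ on $\Lambda\setminus0$ for $H$. Then their canonical forms have the same $S(z)$, $e^{is}$, $\omega$ and $f$.
\end{proposition}

\begin{proof}
For $r\in\cR$, the relation $r\rho\in\Lambda$ implies $\rho\in\Lambda$. By (\ref{weak}), the $2n$ numbers $e^{\pm ir\theta_j}$ are therefore distinct and different from $1$.

\smallskip
\noindent\underline{Step 1.} With $z=\hbar\zeta$, formula (\ref{trM}) becomes
\[
e^{irS(0)/\hbar}\,e^{irT\zeta}\sum_k\hbar^kp_{k,r}(\zeta),
\]
where the $p_{k,r}$ are polynomials and $p_{0,r}$ is a non-zero constant. By (\ref{sz}), the trace invariants give $S(0)$ and the functions $\partial_\zeta(e^{irT\zeta}p_{k,r})$. As $T\neq0$, they give $T$ and the $p_{k,r}$. In $\log\sum\hbar^kp_{k,r}$ the monomials $\hbar^k\zeta^{k+1}$ come from $S$, while $\tau_r(e^{irK})$ contributes only monomials $\hbar^k\zeta^j$ with $j\le k$. So the two pairs have the same $S(z)$ and the same $e^{irs}\tau_r(e^{irK})$. Setting $z=\e=0$ gives $e^{irs}=e^{irs'}$ on $\cR$. Hence $e^{is}=e^{is'}$, and
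\begin{equation}\label{eq}
\tau_r(e^{irK})=\tau_r(e^{irK'}),\qquad r\in\cR .
\end{equation}

\smallskip
\noindent\underline{Step 2.} Write $K|_{\e=0}=\alpha_0(z)+\sum\alpha_j(z)N_j$, and put $w_0=e^{i\alpha_0}$ and $w_j=e^{i(\theta_j+\alpha_j)}$. Since $\alpha_j=\omega_jz+O(z^2)$, the series $w_1,\dots,w_n$ are multiplicatively independent. At $\e=0$, (\ref{eq}) reads
\begin{equation}\label{lead}
w_0^r\prod_{j=1}^n(1-w_j'^{\,r})=w_0'^{\,r}\prod_{j=1}^n(1-w_j^r).
\end{equation}
By the Skolem--Mahler--Lech theorem, this holds on a progression $r_0+t\N$ with $r_0\in\cR$. Replacing $t$ by a multiple, we may assume that the $t$-th powers of all the $w_j,w'_j$ generate a free abelian group.

We now argue in its group ring over $\C((z))$, as is done for cyclic resultants in \cite{Hi}. Distinct geometric sequences are linearly independent, so
\[
w_0^{r_0}[w_0^t]\prod_j\big(1-w_j'^{\,r_0}[w_j'^{\,t}]\big)=w_0'^{\,r_0}[w_0'^{\,t}]\prod_j\big(1-w_j^{r_0}[w_j^t]\big).
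\]
The Newton polytope of the right side is an $n$-dimensional parallelepiped. That of the left side is a sum of $n$ segments, which must therefore be its edges. Comparing the ratios of the coefficients at the two ends of an edge, we find for each $i$ an index $j$ and a sign with $w_i'^{\,r_0}=w_j^{\pm r_0}$. Setting $z=0$ shows that $j=i$ and that the sign is $+$. As $w_i'(0)=w_i(0)$, we get $w'_i=w_i$, and then $w_0'=w_0$ by (\ref{lead}). Thus $K\equiv K'$ modulo $\e$. In particular $\omega'=\omega$, and Lemma \ref{diag} applies to both forms.

\smallskip
\noindent\underline{Step 3.} The functional $\tau_r$ extends coefficientwise to a trace on $\cA_\Lambda((z))[[\e]]$. By Lemma \ref{diag}.ii we may thus replace $K,K'$ by $\e^2f,\e^2f'$ in (\ref{eq}). Suppose these differ, and let $\e^l\delta(N)$ be the first term of the difference, with $l\geq1$ and $0\ne\delta\in\C((z))[N]$. The coefficient of $\e^l$ in (\ref{eq}) shows that the rational function $\sum_{\nu\in\N^n}\delta(\nu)x^\nu$ vanishes at $x=(w_1^r,\dots,w_n^r)$ for all $r\in\cR$.

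Let $\sum c_\beta x^\beta\ne0$ be its numerator. Then $\sum c_\beta(w^\beta)^r$ vanishes on $\cR$, hence on a progression of some difference $t'$. The $(w^\beta)^{t'}$ are distinct, so all the $c_\beta$ vanish. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In case (a), take real canonical forms for both pairs. They have the same $\omega$ by Proposition \ref{eig}, so by Lemma \ref{red} we may assume that both are reduced. This does not affect the hypothesis on $H$. Proposition \ref{eig}, applied to the reduced forms, shows that they have the same scalar factor and the same $f$. By Theorem \ref{rigid}, $K$ and $K'$ are conjugate by an operator $e^{i\alpha\cdot N}$, and this operator commutes with $R$.

In case (b), take $B$ diagonal, so that $f=B$, and take $B'$ reduced. Then $f'=f$ has coefficients polynomial in $\zeta$, and $B'=B$ by Proposition \ref{amb}.
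\end{proof}

\section{Some remarks on the hypotheses}\label{ex}

We first check that Schr\"odinger operators satisfy hypothesis (a).

\begin{proposition}
For every $\theta$ satisfying (\ref{weak}) there are Schr\"odinger operators on $\R^{n+1}$ with a reversible trajectory which has rotation angles $\theta$ and satisfies the hypothesis of Theorem \ref{main}(a).
\end{proposition}

\begin{proof}
For the potential $x_0^2+\sum\nu_j^2x_j^2$, consider the trajectory $x_0=\cos2t$, $x_j=0$, of energy $1$. Choose $\nu_j>0$ so that its rotation angles are $\theta$. Adding an integer vector to $\nu$, we can make the integers $l_\rho=|\nu\cdot\rho|$, $\rho\in\cE/\pm$, distinct. With $T_l$ the Chebyshev polynomials, take near this trajectory
\[
V=x_0^2+\sum_j\big(\nu_j(s)^2+s_jx_0^2\big)x_j^2+\sum_{i\le j}c_{ij}x_i^2x_j^2+\sum_{\rho\in\cE/\pm}t_\rho T_{l_\rho}(x_0)\prod_jx_j^{|\rho_j|}.
\]
Here $\nu(s)$ is chosen by the implicit function theorem so that $\theta$ stays fixed. The map $(s,c,t)\mapsto(\omega,Q,g)$ is smooth, and its differential at $0$ is obtained by averaging the perturbation along the harmonic flow. To first order, $\omega_j$ is a non-zero multiple of $s_j$, and $Q_{ij}$ is a non-zero multiple of $c_{ij}$ plus a linear function of $s$. Since the functions $\cos2l_\rho t$ are orthogonal, $g_\rho$ is to first order a non-zero multiple of $t_\rho$. The map is thus a local diffeomorphism, and almost every small $(s,c,t)$ gives an example.
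\end{proof}

For the counterexamples we use a microlocal model. Let $K\in\fg$ be independent of $z$, with coefficients in $\cA_\Lambda$. On $\R^n\times S^1$, quantize a Borel sum of
\begin{equation}\label{model}
-i\hbar\partial_t-\frac\hbar{2\pi}\Big(\theta\cdot N+e^{it\theta\cdot N/2\pi}Ke^{-it\theta\cdot N/2\pi}\Big).
\end{equation}
This is $2\pi$-periodic in $t$, and its monodromy operator is $e^{2\pi iz/\hbar}Re^{iK}$. If $K$ is real, it can be taken to commute with $u\mapsto\bar u(x,-t)$, so it is reversible.

Suppose two such models $K,K'$ have the same canonical form. At $z=0$, the linear part of the conjugation commutes with the rotation. So up to a scalar the conjugation is $\chi U$, with $\chi=e^{i\alpha\cdot N}$ and $U=1+\sum_{l\ge1}\e^lU_l$, $U_l\in\cA$. With $K''=\chi^{-1}K'\chi$ we have $R^{-1}UR=e^{iK''}Ue^{-iK}$. By induction on $l$, $R^{-1}U_lR-U_l$ lies in $\cA_\Lambda$, and hence so does $U_l$. Therefore
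\begin{equation}\label{conj}
UK=K''U .
\end{equation}

\begin{proposition}
For every $\theta$ satisfying (\ref{weak}) with $\Lambda\ne0$, there are two reversible models (\ref{model}) with different canonical forms and the same trace invariants at all non-degenerate iterates.
\end{proposition}

\begin{proof}
We use Darboux's exchange of factors (see \cite{D}). Take $\rho\in\Lambda\setminus0$ and put
\[
\ell=\rho\cdot N,\qquad\Omega=m_{2\rho}-m_{-2\rho}+m_{4\rho}-m_{-4\rho},\qquad A=\ell+\e^k\Omega,
\]
with $k=c(4\rho)+2$. Then $K=\e^2A^*A$ and $K'=\e^2AA^*$ are real elements of $\fg$. Since $\tau_r$ is a trace on $\cA_\Lambda$, we have $\tau_r(e^{irK})=\tau_r(e^{irK'})$.

Modulo $\e^{2k}$, $A^*A$ and $AA^*$ equal $\ell^2\pm\e^k[\ell,\Omega]$. If (\ref{conj}) held, its terms of order $k+2$ would give
\[
[\ell,\Omega]+\chi^{-1}[\ell,\Omega]\chi=[\ell^2,U_k].
\]
Take the $\sigma$-component, for $\sigma=2\rho$ and $\sigma=4\rho$. It shows that the constant $1+e^{-i\alpha\cdot\sigma}$ is divisible by $2\ell+\rho\cdot\sigma$ in $\C[N]$, so it vanishes. But $e^{-2i\alpha\cdot\rho}$ and its square cannot both equal $-1$.
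\end{proof}

\begin{proposition}
Even when $\Lambda=0$, no finite set $\cR$ of iterates determines the canonical form.
\end{proposition}

\begin{proof}
The functionals $\tau_{\pm r}$, $r\in\cR$, are linearly independent on $\C[N]$, because their generating functions $\prod_j(1-e^{\pm ir\theta_j+y_j})^{-1}$ have different poles. On real polynomials, $\tau_{-r}=\bar\tau_r$. So for large $l_0$, the map $(\tau_r)_{r\in\cR}$ sends the real polynomials of degree at most $l_0$ onto $\C^{\cR}$, and its kernel contains some $k_{l_0}\ne0$. Choose further such polynomials $k_l$, one after another, so that $K=\sum_{l\ge l_0}\e^{2l}k_l(N)$ satisfies $\tau_r(e^{irK})=\tau_r(1)$ on $\cR$. By (\ref{conj}), the models of $K$ and of $0$ have different canonical forms.
\end{proof}

Finally, $K$ and its time reverse $CKC$ always have the same trace invariants, because the diagonal matrix elements of the powers of $K$ are real. Without reversibility one can therefore hope, at best, for uniqueness up to time reversal.

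\begin{thebibliography}{99}
\bibitem{CdV} Y. Colin de Verdi\`ere, \emph{The semi-classical spectrum and the Birkhoff normal form}, arXiv:0902.2470.
\bibitem{D} P. Deift, \emph{Applications of a commutation formula}, Duke Math. J. 45 (1978).
\bibitem{F} D. Fried, \emph{Cyclic resultants of reciprocal polynomials}, Lecture Notes in Math. 1345, Springer, 1988.
\bibitem{GT} J. Garnett and E. Trubowitz, \emph{Gaps and bands of one dimensional periodic Schr\"odinger operators}, Comment. Math. Helv. 59 (1984).
\bibitem{G} V. Guillemin, \emph{Wave-trace invariants}, Duke Math. J. 83 (1996).
\bibitem{GP} V. Guillemin and T. Paul, \emph{Some remarks about semiclassical trace invariants and quantum normal forms}, arXiv:0901.2994.
\bibitem{GPU} V. Guillemin, T. Paul and A. Uribe, \emph{``Bottom of the well'' semi-classical trace invariants}, Math. Res. Lett. 14 (2007).
\bibitem{Hi} C. Hillar, \emph{Cyclic resultants}, J. Symbolic Comput. 39 (2005).
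\bibitem{IS} A. Iantchenko and J. Sj\"ostrand, \emph{Birkhoff normal forms for Fourier integral operators II}, Amer. J. Math. 124 (2002).
\bibitem{ISZ} A. Iantchenko, J. Sj\"ostrand and M. Zworski, \emph{Birkhoff normal forms in semi-classical inverse problems}, Math. Res. Lett. 9 (2002).
\bibitem{KT} V. V. Kozlov and D. V. Treshchev, \emph{On the integrability of Hamiltonian systems with toral position space}, Math. USSR-Sb. 63 (1989).
\bibitem{L} C. Lech, \emph{A note on recurring series}, Ark. Mat. 2 (1953).
\bibitem{SZ} J. Sj\"ostrand and M. Zworski, \emph{Quantum monodromy and semi-classical trace formulae}, J. Math. Pures Appl. 81 (2002).
\bibitem{Z} S. Zelditch, \emph{Wave invariants at elliptic closed geodesics}, Geom. Funct. Anal. 7 (1997); \emph{Wave invariants for non-degenerate closed geodesics}, ibid. 8 (1998).
\end{thebibliography}

\end{document}
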